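\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\tv}{\tilde v}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The weak inverse mean curvature flow in collapsing spacetimes}
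\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse mean curvature flow (IMCF)
\[
\dot x=-H^{-1}\nu
\]
in globally hyperbolic spacetimes with compact Cauchy hypersurfaces. We assume no energy condition, no barriers and no sign of the initial mean curvature. We introduce weak solutions, which may jump, and prove that a weak solution exists for all times if and only if the area of the Cauchy hypersurfaces tends to zero in the future. The solution is unique, and its leaves are spacelike and of class $C^{1,1}$ in every dimension. As long as they are compact, it is a smooth classical flow outside a closed null set of times. In an ARW space it is eventually smooth, so that every initial Cauchy hypersurface leads to a transition from big crunch to big bang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Let $N=N^{n+1}$, $n\ge2$, be a smooth, connected, globally hyperbolic spacetime whose Cauchy hypersurfaces are compact. Let $M_0$ be a smooth spacelike Cauchy hypersurface and put $N_+=J^+(M_0)$. A \emph{classical} solution of the inverse mean curvature flow is a smooth family of spacelike Cauchy hypersurfaces with $H>0$ which moves by
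\beq\label{imcf}
\dot x=-H^{-1}\nu .
\eeq
Here $\nu$ is the past directed unit normal and $H=\dive\nu$. The leaves move to the future and their area decays like $e^{-t}$. One would therefore like the flow to provide a natural time function whenever space shrinks to nothing in the following sense.

\begin{defi}
$N$ \emph{collapses} if for every $\delta>0$ there is a Cauchy hypersurface in whose future all Cauchy hypersurfaces have area less than $\delta$.
\end{defi}

Unless stated otherwise, Cauchy hypersurfaces are merely Lipschitz, cf.\ Section \ref{S2}. In this generality the classical flow breaks down, or cannot even start, and we need a weak formulation.

Suppose that a classical flow foliates $N_+$, and let $u$ be its arrival time. Then \eqref{imcf} reads
\beq\label{level}
H=|\bn u|,\qquad |\bn u|=\sqrt{-\langle\bn u,\bn u\rangle},
\eeq
which says that $e^u\nu$ is divergence free. Hence all leaves maximize $\int_\Sigma e^u\,d\mu$ among Cauchy hypersurfaces $\Sigma\subset N_+$. We turn this property into a definition.

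\begin{defi}\label{weakdef}
A locally Lipschitz function $u$ on $N_+$ is \emph{admissible} if $u=0$ on $M_0$ and if at almost every point $\bn u$ is either zero or past directed timelike. Its \emph{leaves} are
\beq
M_t=\partial\{u<t\},\quad t>0,\qquad\text{and}\qquad M_t^+=\partial\{u>t\},\quad t\ge0,
\eeq
with boundaries taken in $N_+$. An admissible function is a \emph{weak solution} of the IMCF with initial hypersurface $M_0$ if there is a constant $\cA<\infty$ such that
\beq\label{W1}
\int_\Sigma e^u\,d\mu\le\cA\quad\text{for every Cauchy hypersurface }\Sigma\subset N_+
\eeq
and
\beq\label{W2}
|M_t|=\cA e^{-t}\quad\text{for a.e. }t>0 .
\eeq
\end{defi}

\begin{rem}
(i) Since $\cA\ge|M_0|>0$, a weak solution exists for all times, and its level sets fill $N_+$. It \emph{jumps} at time $t$ if $M_t\ne M_t^+$.

(ii) A leaf may be non-compact. This happens when a part of the flow has reached the future singularity while the rest is still moving.
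\end{rem}

Two further conditions will be used only for the finer properties of the flow. The \emph{timelike convergence condition} requires $\bar R_{\al\beta}\xi^\al\xi^\beta\ge0$ for timelike $\xi$. The \emph{strong volume decay condition} of \cite{CG}, in the normalized form given there, requires a smooth function $w\ge0$ on the future of some Cauchy hypersurface, with past directed timelike gradient, whose level sets $\{w=t\}$, $0\le t<\infty$, are Cauchy hypersurfaces with
\beq\label{svd}
H\ge|\bn w| .
\eeq

Our main result is the following.

\begin{theorem}\label{main}
Let $N$ and $M_0$ be as above.

\textup{(i)} A weak solution with initial hypersurface $M_0$ exists if and only if $N$ collapses. It is unique, and it has the properties \textup{(ii)--(iv)}.

\textup{(ii)} For all $t>0$
\beq\label{arealaw}
|M_t|=|M_t^+|=e^{-t}|M_0^+| .
\eeq
For all $t\ge0$ the leaf $M_t^+$ maximizes area among the achronal graphs in the future of $M_t$, and it is the latest maximizer. The set $M_t^+\setminus M_t$ is a smooth hypersurface with $H=0$.

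\textup{(iii)} The leaves are uniformly spacelike in every compact subset of $N_+$. For $t>0$ they are of class $C^{1,1}$, with uniform bounds in every compact subset of $\{u>0\}$. For a.e.\ $t$ there holds $H=|\bn u|>0$ a.e.\ on $M_t$.

\textup{(iv)} Let $T^*=\sup\{t\ge0: M_t\text{ is compact}\}$. There is an open subset of $(0,T^*)$ of full measure on which the flow is a smooth classical solution of \eqref{imcf}.

\textup{(v)} The strong volume decay condition implies that $N$ collapses and $T^*=\infty$. If $T^*=\infty$ and the timelike convergence condition holds in the future of some Cauchy hypersurface, then the flow is classical for all large $t$. If it holds in all of $N_+$, this is true for all $t>0$.
\end{theorem}

The definition of an asymptotically Robertson--Walker (ARW) space, with its time function $x^0$, limit metric $\bar\sigma_{ij}$ and exponent $\gamma$, is recalled in Section \ref{S10}. Together with the results of \cite{ARW} on classical flows, Theorem \ref{main} gives

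\begin{theorem}\label{arw}
Let $N$ be ARW with respect to the future, and let $M_0$ be any smooth spacelike Cauchy hypersurface of $N$.

\textup{(i)} The weak solution exists and is classical for large $t$. The functions $e^{\gamma t}x^0|_{M_t}$ converge in $C^\infty(S_0)$ to a negative function, and the rescaled metrics $e^{\frac2nt}g_{ij}$ converge in $C^\infty(S_0)$ to a metric conformal to $\bar\sigma_{ij}$. If the limit \eqref{extra} exists, the rescaled flow defines a transition of class $C^3$ from big crunch to big bang.

\textup{(ii)} If $N$ is also ARW with respect to the past, then $u$, extended by zero, is the same function for all sufficiently early $M_0$. This flow, and with it the transition, depends on the spacetime alone.
\end{theorem}

Gerhardt \cite{CG} proved that the classical flow foliates $N_+$ under four assumptions: the timelike convergence condition, a future mean curvature barrier, strong volume decay, and $H>0$ on $M_0$. Kr\"oner \cite{K2} removed the barrier and allowed $\bar R_{\al\beta}\nu^\al\nu^\beta\ge-\Lambda$, provided $H>\sqrt{n\Lambda}$ on $M_0$. Convergence and transition in ARW spaces are due to Gerhardt \cite{ARW}. Kr\"oner \cite{K1} extended them to curvature functions of class $(K^*)$, for convex initial hypersurfaces close to the singularity. In all these works the hypotheses are chosen so that jumps cannot occur. Theorem \ref{main} replaces them by a single necessary and sufficient condition. It concerns the mean curvature only, since our formulation relies on the area functional.

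In Riemannian manifolds weak solutions were introduced by Huisken and Ilmanen \cite{HI}. Curvature bounds for them are due to Heidusch \cite{He}, and Xu \cite{Xu} constructed maximal solutions, which need not be proper. The weak flows of \cite{BHMS,Mo,HW} move submanifolds of codimension two in spacetime, and \cite{Her} treats the spacelike mean curvature flow. We know of no earlier weak theory for \eqref{imcf}.

From \cite{HI} we take the elliptic regularization, its interpretation by translating graphs, and the cut-and-paste idea behind the comparison principle. The idea of restarting a smooth flow from a weak leaf, with a lower bound for $H$ obtained by integral estimates, comes from \cite{HI2}. Our gradient estimate builds on those of Bartnik \cite{B1,B2} and Gerhardt \cite{CG}.

Section \ref{S2} fixes the notation. Section \ref{S3} contains uniqueness and the necessity of collapse. In Sections \ref{S4}, \ref{S5} and \ref{S6} we solve and estimate the regularized problem, and in Section \ref{S7} we complete the proof of Theorem \ref{main} (i)--(iii). Parts (iv) and (v) are proved in Sections \ref{S8} and \ref{S9}, and Theorem \ref{arw} in Section \ref{S10}.

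We indicate where the Lorentzian problem differs from the Riemannian one.

In \cite{HI} a bound for $H$ is a Lipschitz bound for $u$, and it follows from the good sign of $\|A\|^2$ in the evolution of $H$. Here that sign is bad, and $|\bn u|$ does not control $\bn u$, because the leaves might become null. Both $H$ and the tilt $\tv$ have to be estimated. Moreover, if the flow jumps at $t=0$, the tilt of the regularized solution along $M_0$ depends on the distant future. We deal with this by estimating $H^\al\tv$, with a constant that stays bounded as $\al\to0$, cf.\ Lemma \ref{grad}. On the other hand, $\|A\|^2$ has the good sign in the evolution of the second fundamental form. For this reason the leaves have no singular set in any dimension.

A second difficulty is that collapse provides no subsolution. We attach an artificial end to $N$ and use collapse to show that no area is lost when this end is removed.

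\section{Notations and definitions}\label{S2}

By \cite{BS} we may write $N=\R\times S_0$ with
\beq\label{metric}
\bar g=-\beta^2d\tau^2+\sigma_{ij}(\tau,x)dx^idx^j,\qquad M_0=\{\tau=0\},
\eeq
where $S_0$ is compact and connected and $\beta>0$. The future directed unit normal of the slices is $\eta=-\beta\bn\tau$. For a causal vector $X$ we put $|X|=\sqrt{-\langle X,X\rangle}$.

For spacelike hypersurfaces we use the conventions of \cite{CP}. The induced metric is $g_{ij}$, and $D$, $\Delta$, $\|\cdot\|$ refer to it. The second fundamental form $A=(h_{ij})$ and the tilt are given by
\beq
x^\al_{ij}=h_{ij}\nu^\al,\qquad \nu_i^\al=h_i^kx_k^\al,\qquad \tv=\langle\eta,\nu\rangle\ge1 .
\eeq

The Cauchy hypersurfaces of $N$ are the graphs $\Sigma=\{\tau=\psi(x)\}$ of the Lipschitz functions on $S_0$ with $\beta|D\psi|_\sigma\le1$ a.e. Their area element is
\beq
d\mu=\sqrt{1-\beta^2|D\psi|_\sigma^2}\,\sqrt{\det\sigma_{ij}}\,dx .
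\eeq
If $X$ is a future directed timelike vector field, the reverse Schwarz inequality shows that its flux through a Borel set $B\subset\Sigma$ satisfies
\beq\label{flux}
\int_B\iota_X\,d\vol\ge\int_B|X|\,d\mu ,
\eeq
with equality if $X$ is normal to $B$. The area $|\Sigma|$ is the infimum of the fluxes of the smooth fields with $|X|=1$. By the divergence theorem it is therefore upper semicontinuous under uniform convergence of $\psi$.

Let $\cG$ be the set of all $\psi:S_0\to[0,\infty]$ such that $\graph\min(\psi,R)$ is a Cauchy hypersurface for every $R\ge0$. An \emph{achronal graph} is the graph of some $\psi\in\cG$ over $\{\psi<\infty\}$. The class $\cG$ is closed under maxima, minima and pointwise limits. If $\psi_k\to\psi$ pointwise in $\cG$, then the truncations converge uniformly, being uniformly Lipschitz. By truncation, \eqref{W1} extends to all achronal graphs.

Collapse means that
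\beq
\omega(R)=\sup\{|\Sigma|:\Sigma\subset\{\tau\ge R\}\text{ is a Cauchy hypersurface}\}
\eeq
tends to zero as $R\to\infty$.

\begin{lem}\label{usc}
If $N$ collapses, then $\omega(0)<\infty$, and the area is upper semicontinuous under pointwise convergence in $\cG$.
\end{lem}

\begin{proof}
The part of an achronal graph in $\{\tau\ge R\}$ has area at most $\omega(R)$. Hence truncation at height $R$ changes the area by at most $\omega(R)$. For the truncated graphs the area is bounded and upper semicontinuous.
\end{proof}

An admissible function $u$ is nondecreasing along future directed causal curves. Thus $M_t=\graph\vp_t$ and $M_t^+=\graph\vp_t^+$, where
\beq
\vp_t(x)=\inf\{\tau\ge0:u(\tau,x)\ge t\},\qquad
\vp_t^+(x)=\inf\{\tau\ge0:u(\tau,x)>t\}
\eeq
belong to $\cG$. We have
\beq\label{onesided}
\vp_t=\lim_{s\uparrow t}\vp_s\quad(t>0),\qquad \vp_t^+=\lim_{s\downarrow t}\vp_s\quad(t\ge0).
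\eeq
At a jump time $\{u=t\}$ has interior points, so there are only countably many jumps. The coarea formula for a Riemannian reference metric gives
\beq\label{coarea}
\int_{N_+}\phi\,|\bn u|\,d\vol=\int_0^\infty\int_{M_t}\phi\,d\mu\,dt
\eeq
for Borel functions $\phi\ge0$. It also shows that, for a.e.\ $t$, $u$ is differentiable with timelike gradient at a.e.\ point of $M_t$.

\section{Comparison principle---Uniqueness of the flow}\label{S3}

Let $u$ be admissible, $a>0$, and let $\Sigma=\graph\psi$ be an achronal graph. We write $\Sigma(E)$ for the part of $\Sigma$ over $E\subset S_0$, and consider the inequality
\beq\label{PF}
\int_{\Sigma(E)}e^u\,d\mu\le e^a|M_a(E)| .
\eeq
We say that $M_a$ has property (P) against $\Sigma$ if \eqref{PF} holds with $E=\{\psi<\vp_a\}$, and property (F) if it holds with $E=\{\psi>\vp_a\}$.

\begin{lem}\label{necessary}
Almost every leaf of a weak solution has \textup{(P)} and \textup{(F)} against all achronal graphs. If a weak solution exists, then $N$ collapses.
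\end{lem}

\begin{proof}
Let $e^a|M_a|=\cA$. Apply \eqref{W1} to the graphs of $\min(\psi,\vp_a)$ and $\max(\psi,\vp_a)$, and cancel the part over $S_0\setminus E$. This gives (P) and (F). If $\Sigma\subset\{\tau\ge R\}$, then (P) and \eqref{W1} yield
\beq
|\Sigma|=|\Sigma\cap\{u<a\}|+|\Sigma\cap\{u\ge a\}|\le e^a|M_a\cap\{\tau>R\}|+\cA e^{-a}.
\eeq
Let first $R$ and then $a$ tend to infinity.
\end{proof}

\begin{lem}\label{comparison}
Let $u$ and $w$ be admissible, with leaves $M_a$ and $\Sigma_b$, and let $0<T<\infty$. Suppose that for all $a\in(0,T)$ and $b>0$ outside a null set of real numbers, $|M_a|\le c$, $M_a$ has \textup{(P)} against $\Sigma_b$, and $\Sigma_b$, as a leaf of $w$, has \textup{(F)} against $M_a$. Then
\beq
\min(w,T)\le u .
\eeq
\end{lem}

\begin{proof}
Add the jump times to the null set and define
\beq
p(a,b)=|M_a\cap\{w>b\}|,\qquad q(a,b)=|\Sigma_b\cap\{u<a\}| .
\eeq
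These are the areas of $M_a$ and $\Sigma_b$ over the set where $\Sigma_b$ lies strictly below $M_a$. By (P) we have $q\le e^ap$, so $q$ is bounded. Writing $e^{u-a}=1-\int_u^ae^{s-a}ds$, we see that (P) takes the form
\beq
q-g\le p,\qquad g(a,b)=\int_0^ae^{s-a}q(s,b)\,ds .
\eeq
Since $\partial_ag=q-g\le p$, we infer $g(a,b)\le\int_0^ap(s,b)\,ds$, and hence
\beq\label{cP}
q(a,b)\le p(a,b)+\int_0^ap(s,b)\,ds .
\eeq
Similarly, with $e^{w-b}=1+\int_b^we^{s-b}ds$, property (F) becomes
\beq\label{cF}
p(a,b)+\int_b^\infty e^{s-b}p(a,s)\,ds\le q(a,b).
\eeq
We combine \eqref{cP} and \eqref{cF} for $b=a$ and integrate over $(0,T)$. After renaming the variables on the right we get
\beq
\int_0^T\int_a^\infty e^{s-a}p(a,s)\,ds\,da\le\int_0^T\int_a^Tp(a,s)\,ds\,da<\infty .
\eeq
Therefore $p(a,b)=0$ for a.e.\ $(a,b)$ with $a<\min(b,T)$. By \eqref{cP} the same holds for $q$.

Now \eqref{coarea} shows that $|\bn u|=|\bn w|=0$ a.e.\ in $\{u<\min(w,T)\}$. By admissibility both gradients vanish a.e.\ in this set. Hence $(\min(w,T)-u)_+$ is constant, and it is zero on $M_0$.
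\end{proof}

\begin{cor}\label{unique}
There is at most one weak solution with initial hypersurface $M_0$.
\end{cor}

\begin{rem}
The proof of \eqref{cP} applies to any achronal graph $\Sigma=\graph\psi$ in place of $\Sigma_b$. For a weak solution, letting $a\to\infty$, we obtain
\beq
|\Sigma|-\int_{\{\tau>\psi\}}|\bn u|\,d\vol\le0,
\eeq
with equality for the leaves that satisfy \eqref{W2}. This is the Lorentzian form of the variational principle in \cite{HI}.
\end{rem}

The next lemma allows us to compare weak solutions with smooth foliations.

\begin{lem}\label{calibration}
Let $w$ be admissible and $0<T\le\infty$. Suppose that $w$ is smooth with timelike gradient in $G=\{0<w<T\}$, and that its leaves $\Sigma_b$, $0<b<T$, are Cauchy hypersurfaces.

\textup{(i)} If $H\ge|\bn w|$ in $G$, these leaves have \textup{(F)} against all Cauchy hypersurfaces in $\{w<T\}$, and in case $T=\infty$ against all achronal graphs.

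\textup{(ii)} If $H=|\bn w|$ in $G$, they have \textup{(P)} against all achronal graphs in $\{w>0\}$.
\end{lem}

\begin{proof}
The field $X=-e^w\nu$ is future directed, $|X|=e^w$, and $\dive X=e^w(|\bn w|-H)$. Let $\Sigma_b=\graph\psi_b$ and let $\graph\psi$ be the competitor. Apply the divergence theorem between $\Sigma_b$ and the graph of $\max(\psi,\psi_b)$, respectively $\min(\psi,\psi_b)$, and use \eqref{flux}. These regions are compact subsets of $G$. The last claim in (i) follows by truncating $\psi$.
\end{proof}

\section{$C^0$-estimates---The regularized problem}\label{S4}

For $0<\ep\le\frac14$ consider the operator
\beq\label{Q}
Q_\ep u=\dive\Big(\frac{\bn u}{W}\Big)-W
=\frac1W\Big(\bar g^{\al\beta}+\frac{u^\al u^\beta}{W^2}\Big)u_{\al\beta}-W,
\qquad W=\sqrt{|\bn u|^2-\ep^2}.
\eeq
It is defined when $\bn u$ is past directed timelike with $|\bn u|>\ep$, and solutions are always understood to have this property. In an orthonormal frame adapted to $\bn u$, the matrix in brackets has the eigenvalues $\ep^2W^{-2},1,\dots,1$, so $Q_\ep$ is elliptic. The set of allowed gradients is convex and the coefficients do not depend on $u$ itself. Hence the usual comparison principle holds.

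In this section $\bar g$ is a metric of the form \eqref{metric} with a \emph{model end}: for some $T\ge1$ and some metric $\sigma_*$ on $S_0$,
\beq\label{model}
\bar g=g_*:=-d\tau^2+e^{-2\tau/n}\sigma_*\qquad\text{in }\{\tau\ge T\}.
\eeq
Let $k_\ep\in[1,2]$ be the positive root of $k^2-k=\ep^2$. Then $Q_\ep(k_\ep\tau)=0$ for the metric $g_*$.

For the continuity method we join $(g_*,0)$ to $(\bar g,T)$ by a path $(\bar g_s,T_s)$, $0\le s\le1$. We first raise $T_s$ from $0$ to $T$, keeping the metric $g_*$, and then interpolate linearly between the metrics. Thus $\bar g_s=g_*$ in $\{\tau\ge T_s\}$. In $\Omega=\{0\le\tau\le L\}$, with the metric $\bar g_s$, we study
\beq\label{DP}
Q_\ep u=0,\qquad u|_{\tau=0}=0,\qquad u|_{\tau=L}=\ell:=k_\ep(L-T_s).
\eeq
A solution increases in $\tau$, so that $0\le u\le\ell\le2L$.

\begin{lem}\label{boundary}
For every sufficiently large $L$ there are $\ep_0,c>0$ such that, for $0<\ep\le\ep_0$ and $0\le s\le1$, every smooth solution of \eqref{DP} satisfies
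\beq
W+W^{-1}|\bn u|\le c\qquad\text{on }\partial\Omega .
\eeq
\end{lem}

\begin{proof}
Note that $W^{-1}|\bn u|$ is a decreasing function of $|\bn u|$.

(i) \emph{Upper bounds for $|\bn u|$.} Comparison in $\{T_s\le\tau\le L\}$ gives $u\ge k_\ep(\tau-T_s)$, hence $|\bn u|\le2$ on $\{\tau=L\}$. The divergence term in $Q_\ep(K\tau)$ stays bounded as $K\to\infty$. So $Q_\ep(K\tau)<0$ for some $K\ge2$ independent of $L$, $\ep$ and $s$. Thus $u\le K\tau$, which bounds $|\bn u|$ on $M_0$.

(ii) \emph{The lower bound on $\{\tau=L\}$.} Let $L\ge2(K+1)T$ and define $\Psi=\Psi(\tau)$ by
\beq
\Psi(L)=\ell,\qquad \Psi'=\ep\big(1-\tfrac14e^{-2\tau}\big)^{-1/2}\le2\ep .
\eeq
For this function $\Psi'/W=2e^\tau$, so that $Q_\ep\Psi=-W<0$ in the model end. Furthermore $\Psi(T)\ge L-T-2\ep L\ge KT$. Hence $u\le\Psi$ in $\{T\le\tau\le L\}$, and $W^{-1}|\bn u|\le2e^L$ on $\{\tau=L\}$.

(iii) \emph{The lower bound on $M_0$.} Let $d$ be the Lorentzian distance from $M_0$, and let $d\le d_0$ in $\Omega$ for all $s$. We claim that near each interior point $q\in\Omega$ there is a smooth function $\phi\le d$, with past directed gradient, such that
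\beq
\phi(q)=d(q),\qquad|\bn\phi|=1,\qquad|\dive\bn\phi|(q)\le c,
\eeq
where $c$ is independent of $q$ and $s$.

Indeed, $d(q)$ is realized by a unit speed geodesic $\gamma$ normal to $M_0$. Along $\gamma$ we have $|\frac d{d\tau}\log|\langle\dot\gamma,\eta\rangle||\le c$, so $\dot\gamma$ stays in a fixed compact set. Fix a small $\delta>0$. If $d(q)\le\delta$, take for $\phi$ the Gaussian normal coordinate of $M_0$. Otherwise take $d(q)-\delta$ plus the local Lorentzian distance from the point $\gamma(d(q)-\delta)$.

Now put
\beq
\vartheta(r)=1+k(d_0-r),\qquad Z(r)=\ep\int_0^r\coth\vartheta .
\eeq
At $q$ we have $\vartheta=\vartheta(\phi)\ge1$ and
\beq
Q_\ep(Z(\phi))=\cosh\vartheta\,\dive\bn\phi+k\sinh\vartheta-\frac{\ep}{\sinh\vartheta}>0,
\eeq
if $k$ is a large constant. Thus $u-Z(d)$ has no interior minimum. If $2\ep d_0\le1$, then $Z(d)\le1\le\ell$, and we conclude $u\ge Z(d)$ in $\Omega$. Therefore $W^{-1}|\bn u|\le\cosh(1+kd_0)$ on $M_0$.
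\end{proof}

The constant in Lemma \ref{boundary} depends on the whole metric. For $W$ alone there is a local bound.

\begin{lem}\label{localbd}
Let $s=1$. After decreasing $\ep_0$ we have $W\le K_0$ on $M_0$, where $K_0$ depends only on the metric in $\{0\le\tau\le1\}$.
\end{lem}

\begin{proof}
Let $\bar H$ be the mean curvature of the slices, and choose $K_1>0$ with $\bar H-K_1/\beta\le-1$ in $\{0\le\tau\le1\}$. There $\Psi=K_1\tau+2L\tau^2$ satisfies $Q_\ep\Psi\to\bar H-\Psi'/\beta\le-1$ uniformly as $\ep\to0$. Since $\Psi(1)\ge2L\ge u$, we get $u\le\Psi$ for small $\ep$.
\end{proof}

\section{$C^1$-estimates---The regularized problem}\label{S5}

We treat two situations at once.
\begin{itemize}
\item[(a)] $\ep>0$, and $u$ is a smooth solution of \eqref{DP}. We put $\partial'\Omega=\partial\Omega$.
\item[(b)] $\ep=0$, the metric is any metric of the form \eqref{metric}, and $u$ is the arrival time of a classical flow on a compact time interval. Then $\Omega\subset N_+$ is the region swept out and $\partial'\Omega$ is the initial leaf.
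\end{itemize}
In $N\times\R$, with the metric $\bar g+dz^2$, the hypersurfaces
\beq
\hat M_t=\{u-\ep z=t\}
\eeq
are spacelike, with normal $\nu=W^{-1}(\bn u-\ep\partial_z)$. The equation $Q_\ep u=0$ says that their mean curvature is $W$, so they move by \eqref{imcf}. Until the end of Section \ref{S6} all geometric quantities refer to these $(n+1)$-dimensional hypersurfaces. In particular
\beq\label{relations}
H=W,\qquad H\tv=\eta(u),\qquad \tv^2\ge W^{-2}|\bn u|^2=1+\ep^2H^{-2},
\eeq
and in case (a) the last inequality is an equality on $\partial\Omega$.

Put
\beq
\cL=H^2\frac d{dt}-\Delta .
\eeq
The functions $H$, $\tv$, $\tau$, $u$ and the principal curvatures do not depend on $z$, so they are functions on the compact set $\Omega$. If a smooth function $\phi$ of this kind has a maximum outside $\partial'\Omega$, then $D\phi=0$ and $\cL\phi\ge0$ there. We shall also use $\cL\log\phi=\phi^{-1}\cL\phi+\|D\log\phi\|^2$.

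In this and the next section, constants in estimates on $\{0\le\tau\le R\}$ depend only on $n$, $R$ and the $C^4$-norms of $\beta^{\pm1}$ and $\sigma^{\pm1}$ on that set, unless stated otherwise. Let $\eta^\top=-\beta D\tau$ be the tangential part of $\eta$, so that $\|\eta^\top\|^2=\tv^2-1$, and put
\beq
\xi=\tv^{-1}A(\eta^\top),\qquad\text{so that}\quad\|\xi\|\le\|A\| .
\eeq

\begin{lem}\label{evolution}
In $\Omega\cap\{\tau\le R\}$ we have
\begin{align}
\|D\log\tv-\xi\|&\le c\tv,\label{e1}\\
\cL\log\tv&\le-\|A\|^2+\|\xi\|^2+c\|A\|\tv+c\tv^2,\label{e2}\\
\cL\log H&\le\|A\|^2-\|D\log H\|^2+c\tv^2,\label{e3}\\
|\cL\tau-2\beta^{-1}H\tv|&\le c\tv^2,\label{e4}\\
\cL u=H^2+2\ep^2,&\qquad\|Du\|\le\ep\tv .\label{e5}
\end{align}
\end{lem}

\begin{proof}
In any Lorentzian manifold a solution of \eqref{imcf} satisfies
\beq\label{evH}
\cL H^{-1}=-(\|A\|^2+\bar R_{\al\beta}\nu^\al\nu^\beta)H^{-1}
\eeq
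and
\beq
\begin{aligned}
\cL\tv={}&-\|A\|^2\tv-2H\eta_{\al\beta}\nu^\al\nu^\beta-2h^{ij}x_i^\al x_j^\beta\eta_{\al\beta}\\
&-g^{ij}\eta_{\al\beta\gamma}x_i^\beta x_j^\gamma\nu^\al-\bar R_{\al\beta}\nu^\al(\eta^\top)^\beta,
\end{aligned}
\eeq
cf.\ \cite{CG} or \cite[Lemmas 2.3.4 and 2.4.4]{CP}. Moreover $\tv_i=h_i^k\eta_\al x_k^\al+\eta_{\al\beta}\nu^\al x_i^\beta$. With respect to a Riemannian reference metric, $\nu$ and all unit tangent vectors have length at most $c\tv$. This proves \eqref{e1}--\eqref{e3}.

For a function $\phi$ on $N\times\R$ the Gau\ss\ formula gives
\beq
\cL\phi=-2H\phi_\al\nu^\al-g^{ij}\phi_{\al\beta}x_i^\al x_j^\beta .
\eeq
Taking $\phi=\tau$ we get \eqref{e4}. Taking $\phi=z$ we get $\cL z=2\ep$. Since $u=t+\ep z$ on $\hat M_t$ and $\|Dz\|^2=1+\ep^2H^{-2}\le\tv^2$, \eqref{e5} follows.
\end{proof}

The following lemma is the central estimate of the paper.

\begin{lem}\label{grad}
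Let $\theta=\sqrt{n/(n+1)}$, $\al_0=\frac14(1-\theta)$, $R>0$ and $\rho=(R-\tau)_+$. There are constants $\la\ge1$ and $c$ with the following properties.

\textup{(i)} For all $0\le\al\le\al_0$
\beq
\sup_\Omega\rho^\la H^\al\tv\le c+\sup_{\partial'\Omega}\rho^\la H^\al\tv .
\eeq

\textup{(ii)} In case \textup{(a)}, suppose that $R\le L$, and that $\ep\tv\le1$ and $H+u\le K$ in $\{\tau\le R\}$. Then
\beq
\rho^\la u\,\tv\le c(K).
\eeq
\end{lem}

\begin{proof}
Consider
\beq
\phi=\log\tv+\al\log H+\la\log\rho+\chi,
\eeq
where $\chi=0$ for (i), while $\al=0$ and $\chi=\log u$ for (ii). It suffices to bound $\phi$ at a maximum outside $\partial'\Omega$. Put $p=\la/(\beta\rho)$. Then $\la D\log\rho=p\eta^\top$, and \eqref{e4} together with $H>0$ gives
\beq\label{g1}
\la\cL\log\rho\le cp\tv^2+\la^{-1}p^2\|\eta^\top\|^2 .
\eeq
From $D\phi=0$, \eqref{e1} and $2\al^2\le\al$ we deduce
\beq\label{g2}
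\|\xi+p\eta^\top\|^2\le\al\|D\log H\|^2+4\|D\chi\|^2+c\tv^2 .
\eeq
Write $B=\cL\chi+4\|D\chi\|^2$. Inserting \eqref{e2}, \eqref{e3}, \eqref{g1} and \eqref{g2} into $\cL\phi\ge0$, we find
\beq\label{g3}
\begin{aligned}
0\le{}&-(1-\al)\|A\|^2+\|\xi\|^2-\|\xi+p\eta^\top\|^2+\la^{-1}p^2\|\eta^\top\|^2\\
&+c\|A\|\tv+c(1+p)\tv^2+B,
\end{aligned}
\eeq
with $c$ independent of $\al$ and $\la$.

If the smallest principal curvature $\kappa_1$ is negative, then the other $n$ have sum at least $|\kappa_1|$, because $H>0$. In that case $\|A\|^2\ge(1+\frac1n)\kappa_1^2$. Hence $\kappa_1\ge-\theta\|A\|$ in every case, and
\beq
\begin{aligned}
\|\xi\|^2-\|\xi+p\eta^\top\|^2&=-2p\tv^{-1}A(\eta^\top,\eta^\top)-p^2\|\eta^\top\|^2\\
&\le2\theta p\|A\|\,\|\eta^\top\|-p^2\|\eta^\top\|^2\\
&\le\theta\|A\|^2-(1-\theta)p^2\|\eta^\top\|^2 .
\end{aligned}
\eeq
For $\la\ge\al_0^{-1}$, \eqref{g3} and Young's inequality now yield
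\beq
\al_0\big(\|A\|^2+p^2(\tv^2-1)\big)\le c(1+p)\tv^2+B .
\eeq
Since $p\ge\la/(R\sup\beta)$, we can fix $\la$ so large that $p\ge1$ and $c(1+p)\le\frac12\al_0p^2$. Then
\beq\label{g4}
\al_0\big(\|A\|^2+p^2(\tfrac12\tv^2-1)\big)\le B .
\eeq

In (i) we have $B=0$. Thus $\tv^2\le2$ and $H\le\sqrt{n+1}\,p\le c/\rho$, which bounds $\phi$ independently of $\al$. In (ii) we have $B\le c(K)u^{-2}$ by \eqref{e5}, so \eqref{g4} bounds $u\tv$.
\end{proof}

\begin{theorem}\label{solvable}
Let $\bar g$ have a model end. For every sufficiently large $L$ there are $\ep_0,V>0$ such that, for $0<\ep\le\ep_0$, problem \eqref{DP} with $s=1$ has a smooth solution with $\tv\le V$.
\end{theorem}

\begin{proof}
We combine Lemma \ref{boundary} with Lemma \ref{grad} (i), for $R=L+1$ and $\al\in\{0,\al_0\}$. Every solution of \eqref{DP} then satisfies $\tv\le V$ and $H\le c$, uniformly in $s$ and $\ep$. By \eqref{relations}, $\eta(u)\le cV$ and $W\ge\ep/V$. For fixed $\ep$ the gradient therefore stays in a compact subset of the region where $Q_\ep$ is elliptic. The global H\"older estimate for the gradient \cite[Theorem 13.7]{GT} and the Schauder estimates give bounds in every $C^k(\Omega)$. Hence the set of $s$ for which \eqref{DP} is solvable is closed.

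This set is open, since the linearized operator has no term of order zero. It contains $s=0$, where $u=k_\ep\tau$.
\end{proof}

\section{$C^2$-estimates---The regularized problem}\label{S6}

\begin{lem}\label{curv}
In case \textup{(a)} or \textup{(b)}, let $\zeta\ge0$ be continuous on $\Omega$ and smooth in $\{\zeta>0\}$. Suppose that $\tau$, $H$, $\tv$, $\zeta$, $\|D\zeta\|$ and $\cL\zeta$ are at most $K$ in $\{\zeta>0\}$. Then
\beq
\sup_\Omega\zeta\|A\|\le c(K)\Big(1+\sup_{\partial'\Omega}\zeta\|A\|\Big).
\eeq
\end{lem}

\begin{proof}
By \cite{CG} or \cite[Lemma 2.4.1]{CP},
\beq\label{evA}
\cL h_i^j=-\|A\|^2h_i^j+2Hh_i^kh_k^j-2H^{-1}H_iH^j+E_i^j .
\eeq
The tensor $E$ collects the terms with the ambient curvature and its derivative, and $\|E\|\le c(K)(1+\|A\|)$ in $\{\zeta>0\}$.

Let $\kappa$ be the largest principal curvature. Since $H>0$, we have $0<\kappa\le\|A\|\le c(n)\kappa$. Consider a positive maximum of $\zeta\kappa$ outside $\partial'\Omega$, at which we may assume $\kappa\ge1$. Choose normal coordinates there with $\kappa=h_1^1$. The smooth function $h_{11}/g_{11}$ touches $\kappa$ from below, and at this point it satisfies the same equation as $h_1^1$. So we may compute as if $\kappa$ were smooth.

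The third term on the right of \eqref{evA} is nonpositive for $i=j=1$, and $D\log\kappa=-D\log\zeta$. Hence
\beq
0\le\cL\log(\zeta\kappa)\le-\kappa^2+c\kappa+K\zeta^{-1}+2K^2\zeta^{-2},
\eeq
and $\zeta\kappa\le c(K)$.
\end{proof}

\section{Passage to the limit---Existence for all times}\label{S7}

We return to the given spacetime and assume that it collapses. For each integer $j\ge1$ we define a metric $\bar g_j=-\beta_j^2d\tau^2+\sigma_j$ with a model end. Choose a metric $\sigma_*$ on $S_0$ of volume at most $1/j$, such that $\sigma_*\le\sigma$ for $j\le\tau\le j+1$. Put
\beq
\sigma_j=\chi\sigma+(1-\chi)e^{-2\tau/n}\sigma_*,
\eeq
where the cut-off function $\chi(\tau)\in[0,1]$ equals $1$ for $\tau\le j$ and $0$ for $\tau\ge j+1$. Let $\beta_j=\beta$ for $\tau\le j+1$ and $\beta_j=1$ for $\tau\ge j+2$. Then $\bar g_j=\bar g$ in $\{\tau\le j\}$, and \eqref{model} holds with $T=j+2$.

If $\Sigma=\graph\psi$ is a Cauchy hypersurface for $\bar g_j$, then
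\beq\label{tail}
|\Sigma\cap\{\tau\ge R\}|_{\bar g_j}\le\omega(R)+1/j,\qquad0\le R\le j .
\eeq
Indeed, $\sigma_j\le\sigma$ in $\{\tau\le j+1\}$. So the graph of $\min(\psi,j+1)$ is a Cauchy hypersurface for $\bar g$, and its area element does not decrease when $\bar g_j$ is replaced by $\bar g$. The part of $\Sigma$ in $\{\tau>j+1\}$ has area at most $1/j$.

Fix $L_j\ge2j+2$ as in Theorem \ref{solvable}, with the corresponding $\Omega_j$ and $V_j\ge1$. Then choose $\ep_j$ so small that Theorem \ref{solvable} and Lemma \ref{localbd} apply and
\beq\label{choice}
\ep_j^{1/j}V_j\le1,\qquad\ep_jV_je^{2L_j}\vol(\Omega_j)\le1/j .
\eeq
Let $u_j$ be the solution. Its value on $\{\tau=L_j\}$ is at least $j$.

\begin{lem}\label{limit}
A subsequence of $(u_j)$ converges locally uniformly, with locally bounded gradients, to an admissible function $u$. The leaves of $u$ are uniformly spacelike in compact subsets of $N_+$, and uniformly of class $C^{1,1}$ in compact subsets of $\{u>0\}$.
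\end{lem}

\begin{proof}
We use the notation of Section \ref{S5} for $u_j$. Let $1/j\le\al\le\al_0$. At a point of $M_0$ with $H\ge\ep_j$ we have $\tv\le\sqrt2$ by \eqref{relations}, and $H\le K_0$. At a point with $H<\ep_j$ we have $H^\al\tv\le1$ by \eqref{choice}. So $H^\al\tv$ is bounded on $M_0$ independently of $j$ and $\al$. Lemma \ref{grad} (i), applied with $R+1$ in place of $R$, gives
\beq
H^{\al_0}\tv+H^{1/j}\tv\le c_R\qquad\text{in }\{\tau\le R\}
\eeq
for all large $j$. In particular $H$ is bounded there, and by Young's inequality
\beq\label{cone}
\eta(u_j)=H\tv\le c_RH^{1-1/j}\le c_R(H+1/j)\le c_R(|\bn u_j|+1/j).
\eeq

As $\bn u_j$ is timelike, the bound for $\eta(u_j)$ is a Lipschitz bound. A subsequence thus converges locally uniformly to a function $u$, and the gradients converge weakly. The function $|X|$ is concave on the past causal cone. Hence $\bn u$ lies in this cone a.e., and \eqref{cone} passes to the limit:
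\beq
\eta(u)\le c_R|\bn u|\qquad\text{a.e. in }\{\tau\le R\}.
\eeq
So $u$ is admissible. In $\{\tau<R\}$ it is even monotone for the metric \eqref{metric} with $\beta^2$ replaced by $\beta^2/(1-c_R^{-2})$. Its leaves are achronal for that metric, which means that their tilt is at most $c_R$.

Next fix $R,\delta>0$. Since $\ep_jV_j\le1$, Lemma \ref{grad} (ii) bounds $\tv$ in $\{\tau\le R,\ u_j\ge\delta\}$, uniformly for large $j$. By \eqref{e4} and \eqref{e5} we can apply Lemma \ref{curv} with
\beq
\zeta=(R-\tau)_+(u_j-\delta)_+,
\eeq
which vanishes on $\partial\Omega_j$. As $R$ and $\delta$ are arbitrary, $\tv+\|A\|\le c(R,\delta)$ in $\{\tau\le R,\ u_j\ge\delta\}$. Writing $\hat M_t$ as a graph $\tau=\hat\vp(x,z)$, we obtain a bound for the second derivatives of $\hat\vp$ at these points. Restriction to $z=0$ gives the same bound for the function $\vp_{j,t}$ whose graph is $\{u_j=t\}$.

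If $t>0$ is not a jump time of $u$, then $\vp_{j,t}\to\vp_t$ pointwise and the truncations converge uniformly. Hence $|D^2\vp_t|\le c(R,\delta)$ in $\{\vp_t<R\}$ for $t\ge\delta$. By \eqref{onesided} the bound extends to the remaining leaves.
\end{proof}

\begin{lem}\label{isweak}
The function $u$ is a weak solution, with $\cA=\omega(0)$.
\end{lem}

\begin{proof}
The field $X_j=-e^{u_j}W^{-1}\bn u_j$ is future directed, and by \eqref{Q}
\beq
|X_j|\ge e^{u_j},\qquad\dive X_j=e^{u_j}\ep_j^2W^{-1}.
\eeq
Since $\ep_jW^{-1}\le V_j$, \eqref{choice} gives $\int_{\Omega_j}e^{u_j}\ep_j^2W^{-1}\le1/j$. Let $\cA_j$ be the flux of $X_j$ through $M_0$. Its flux through any Cauchy hypersurface in $\Omega_j$ then lies between $\cA_j$ and $\cA_j+1/j$. For a fixed Cauchy hypersurface $\Sigma\subset N_+$, \eqref{flux} yields
\beq\label{lower}
\int_\Sigma e^u\,d\mu\le\liminf\cA_j .
\eeq
In particular $\omega(0)\le\liminf\cA_j$.

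Now let $0\le a<b\le j$ and $G_j=\{a<u_j<b\}$. We multiply the flux through $\{u_j=t\}$ by $e^{-t}$ and integrate over $(a,b)$. By \eqref{coarea} and \eqref{tail},
\beq\label{upper}
\begin{aligned}
\cA_j(e^{-a}-e^{-b})&\le\int_{G_j}\frac{|\bn u_j|^2}{W}=\int_{G_j}\Big(W+\frac{\ep_j^2}{W}\Big)\le\int_{G_j}|\bn u_j|+\frac1j\\
&\le\int_{G_j\cap\{\tau<R\}}|\bn u_j|+(b-a)\Big(\omega(R)+\frac1j\Big)+\frac1j .
\end{aligned}
\eeq
Take $R=a=0$, and let first $j\to\infty$ and then $b\to0$. We get $\limsup\cA_j\le\omega(0)$. Hence $\cA_j\to\cA:=\omega(0)$, which is finite by Lemma \ref{usc}, and \eqref{lower} is \eqref{W1}.

The last integral in \eqref{upper} is the integral of $|\bn\min(\max(u_j,a),b)|$ over $\{0\le\tau<R\}$. By concavity it is upper semicontinuous as $j\to\infty$. Letting afterwards $R\to\infty$, we obtain
\beq
\cA(e^{-a}-e^{-b})\le\int_{\{a<u<b\}}|\bn u|=\int_a^b|M_t|\,dt .
\eeq
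On the other hand $|M_t|\le\cA e^{-t}$ by \eqref{W1}. This proves \eqref{W2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)--(iii)}]
Part (i) consists of Lemma \ref{necessary}, Corollary \ref{unique} and Lemma \ref{isweak}.

(ii) By \eqref{W2}, \eqref{onesided} and Lemma \ref{usc}, the leaves $M_t$, $t>0$, and $M_t^+$, $t\ge0$, have area at least $\cA e^{-t}$. By \eqref{W1} every achronal graph in $\{u\ge t\}$ has area at most $\cA e^{-t}$. This proves \eqref{arealaw} and the maximizing property.

Let $\graph\psi$, $\psi\ge\vp_t$, be another maximizer. By \eqref{W1} its part over the open set $E=\{\psi>\vp_t^+\}$ has area zero. If $E$ were nonempty, the graph of $\min(\psi,\vp_t^+)$ would have larger area, because $M_t^+$ is spacelike. Thus $\psi\le\vp_t^+$.

Over $\{\vp_t<\vp_t^+<\infty\}$ variations of both signs are allowed. There $\vp_t^+$ is a Lipschitz, locally uniformly spacelike weak solution of $H=0$, and hence smooth by elliptic regularity.

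(iii) In view of Lemma \ref{limit} only the last claim remains. Let $t>0$ be such that $u$ is differentiable with timelike gradient a.e.\ on $M_t$. For $\phi\in C_c^\infty(\{\vp_t<\infty\})$ and small $|s|$ we have $\vp_t+s\phi\in\cG$. The integral of $e^u$ over the graph of this function is maximal at $s=0$. By dominated convergence its derivative there is
\beq
e^t\int_{M_t}(|\bn u|-H)\,\beta\tv\phi\,d\mu .
\eeq
Hence $H=|\bn u|$ a.e.\ on $M_t$.
\end{proof}

\section{Higher order estimates---Smoothness for almost all times}\label{S8}

From now on geometric quantities refer to hypersurfaces of $N$ again.

\begin{rem}\label{continuation}
As long as a classical flow stays in a compact subset of $N_+$, Lemma \ref{grad} (i) and Lemma \ref{curv} with $\zeta=1$ bound $\tv$, $H$ and $\|A\|$ in terms of their initial suprema. The graph function satisfies
\beq
\partial_t\psi=(\beta\tv H)^{-1},
\eeq
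and the right side is convex in $D^2\psi$. If $H$ also has a positive lower bound, this equation is uniformly parabolic. The estimates of Krylov \cite{Kr} and Schauder then give bounds for all derivatives, interior in time, and the flow can be continued.
\end{rem}

An integral bound for $H^{-1}$ is enough to start a classical flow.

\begin{lem}\label{restart}
Let $\Sigma=\graph\psi$ be spacelike, with $0<\psi\in C^{1,1}(S_0)$. Suppose that $H>0$ a.e.\ and $\int_\Sigma H^{-1}d\mu<\infty$. Then there is a classical flow $(\Sigma_t)_{0<t\le\delta}$, with $H$ and $\tv$ bounded, which converges uniformly to $\Sigma$ as $t\to0$.
\end{lem}

\begin{proof}
(i) \emph{Approximation.} Mollify $\psi$ and $H$ in finitely many charts and glue with a partition of unity. We get smooth functions $\psi_k$ and $f_k>0$, where $\psi_k\to\psi$ in $C^1$ with bounded second derivatives. The mean curvature operator is affine in the second derivatives, with coefficients depending smoothly on $(x,\psi,D\psi)$. Hence the mean curvature $H_k$ of $\graph\psi_k$ satisfies $H_k-f_k\to0$ uniformly. By Jensen's inequality $\int f_k^{-1}\le c$.

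With respect to $e^{-2\la_k\tau}\bar g$, the mean curvature of $\graph\psi_k$ is
\beq
e^{\la_k\tau}(H_k+n\la_k\beta^{-1}\tv).
\eeq
We choose positive numbers $\la_k\to0$ so that this is at least $f_k$, and start the classical flow from $\graph\psi_k$ in this metric. We follow it as long as it exists and stays in $\{\tau<\max\psi+1\}$. By Remark \ref{continuation}, $\tv$, $H$ and $\|A\|$ are bounded independently of $k$. So the induced metrics are uniformly equivalent to a fixed metric on $S_0$, and the Sobolev and interpolation inequalities hold with uniform constants.

(ii) \emph{An $L^1$-estimate.} Put $\Theta=H^{-1}$, so that $\Theta\ge c^{-1}$. By \eqref{evH} we have $\dot\Theta\le\Theta^2\Delta\Theta+c\Theta^3$, and the area element decreases. For $p\ge1$ integration by parts gives
\beq\label{Lp}
\frac d{dt}\int\Theta^p+\frac12\int\|D\Theta^{1+p/2}\|^2\le cp\int\Theta^{p+2},
\eeq
since $4p(p+1)(p+2)^{-2}\ge\frac12$. Let $p=1$ and $y=\int\Theta$. We apply the interpolation inequality
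\beq
\int\phi^2\le\varepsilon\int\|D\phi\|^2+c_\varepsilon\Big(\int\phi^{2/3}\Big)^3
\eeq
to $\phi=\Theta^{3/2}$ and obtain
\beq
\dot y+\int\Theta^3\le cy^3 .
\eeq
As $y(0)\le c$, there is $\delta\in(0,1]$, independent of $k$, such that
\beq\label{L1}
y(t)+\int_0^t\!\int\Theta^3\le c\qquad\text{for }t\le\delta .
\eeq
The volume swept out up to time $t$ is $\int_0^ty\le ct$. Since the graphs are uniformly Lipschitz, they move by at most $ct^{1/(n+1)}$. After decreasing $\delta$, they stay in $\{\tau\le\max\psi+\frac12\}$ for $t\le\delta$ and large $k$.

(iii) \emph{An $L^\infty$-estimate.} Fix $t\le\delta$ in the existence interval and put $I(p,s)=\int_s^t\int\Theta^{p+2}$. Multiply \eqref{Lp} by a cut-off function in time and use $\Theta^p\le c\Theta^{p+2}$. For $0\le s<s'<t$ we get
\beq
\sup_{[s',t]}\int\Theta^p+\int_{s'}^t\!\int\|D\Theta^{1+p/2}\|^2\le c\Big(p+\frac1{s'-s}\Big)I(p,s).
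\eeq
Let $\chi=1+\frac2{n+1}$. H\"older's inequality and the embedding $W^{1,2}\subset L^{2(n+1)/(n-1)}$ give
\beq
\int\Theta^{\chi p+2}\le c\Big(\int\Theta^p\Big)^{\frac2{n+1}}\int\big(\|D\Theta^{1+p/2}\|^2+\Theta^{p+2}\big),
\eeq
and therefore
\beq
I(\chi p,s')\le\Big(c\Big(p+\frac1{s'-s}\Big)I(p,s)\Big)^\chi .
\eeq
We iterate with $p_i=\chi^i$ and $s_i=\frac12(1-2^{-i})t$. Since $I(1,0)\le c$ by \eqref{L1}, we conclude
\beq
\sup\Theta(t,\cdot)\le ct^{-(n+3)/2}.
\eeq

By Remark \ref{continuation} the flows exist on $[0,\delta]$, and a subsequence converges smoothly for $t>0$ to a classical flow in the metric $\bar g$. By (ii) the limit attains $\Sigma$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(iv)}]
Call $t\in(0,T^*)$ \emph{regular} if $u$ is smooth with timelike gradient near the compact set $\{u=t\}$. The regular times form an open set, on which the flow is classical by part (iii). For $T<T^*$, \eqref{coarea} and part (iii) give
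\beq
\int_0^T\int_{M_t}H^{-1}\,d\mu\,dt\le\vol\{u<T\}<\infty .
\eeq
So for a.e.\ $t_0\in(0,T^*)$ we have $M_{t_0}=M_{t_0}^+$, and Lemma \ref{restart} applies to this leaf. Let $w$ be the arrival time of the resulting flow, extended by $0$ to the past and by $\delta$ to the future. It is admissible, because $\eta(w)=H\tv$ is bounded. Put $u_0=(u-t_0)_+$.

By \eqref{onesided} there is $T\in(0,\delta)$ such that the leaves $M_{t_0+a}$, $0<a<T$, are Cauchy hypersurfaces in $\{0<w<\delta\}$. The leaves of $w$ lie in $\{u>t_0\}$, where $u_0=u-t_0$. Hence Lemmas \ref{necessary} and \ref{calibration} allow us to apply Lemma \ref{comparison} in both directions:
\beq\label{both}
\min(w,T)\le u_0,\qquad\min(u_0,\delta)\le w .
\eeq
Thus $u_0=w$ in $\{u_0<T\}$, and all times in $(t_0,t_0+T)$ are regular.

Consequently a.e.\ non-regular time is the left endpoint of a component of the regular set. There are only countably many such endpoints.
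\end{proof}

\section{Eventual smoothness---Asymptotic behaviour of the flow}\label{S9}

\begin{proof}[Proof of Theorem \ref{main} \textup{(v)}]
Let $w$ be as in \eqref{svd}. Replacing it by $(w-c)_+$ with $c$ large, and extending by zero, we may assume that it is admissible. By Lemma \ref{calibration} its leaves $\Sigma_b$ have (F) against all achronal graphs. For a Cauchy hypersurface $\Sigma\subset\{w>b\}$, $b>1$, this gives $e^b|\Sigma|\le e|\Sigma_1|$. So $N$ collapses. Lemma \ref{comparison} shows $w\le u$, and hence $T^*=\infty$.

Now assume $T^*=\infty$, and let the timelike convergence condition hold in $\{\tau\ge R\}$, $R\ge0$. Take a regular time $t_0>\max_{\{\tau\le R\}}u$ and put $u_0=(u-t_0)_+$. Let $(\Sigma_t)$ be the maximal classical flow starting at $M_{t_0}$, and let $w$ now be its arrival time. From \eqref{evH}, $\|A\|^2\ge H^2/n$ and the maximum principle we get
\beq\label{Hgrowth}
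H\ge e^{t/n}\min_{M_{t_0}}H\qquad\text{on }\Sigma_t .
\eeq
The second inequality in \eqref{both} holds, with the same proof, for every $\delta$ in the existence interval. So $\Sigma_t$ lies in the compact set $\{u\le t_0+t\}$. By Remark \ref{continuation} the classical flow exists for all times.

By Hawking's theorem \cite[Chapter 14]{ON}, a future directed timelike curve starting on $\Sigma_t$ has length at most $n/\min_{\Sigma_t}H$. This tends to zero by \eqref{Hgrowth}. Hence no point lies in the future of all $\Sigma_t$, and the flow foliates $J^+(M_{t_0})$. Lemmas \ref{calibration} and \ref{comparison} now give $u_0=w$.

If $R=0$, then $t_0$ can be taken arbitrarily small by part (iv).
\end{proof}

Jumps and non-compact leaves already occur in simple examples.

\begin{rem}
(i) Let $\bar g=-dr^2+a(r)^2\sigma$, where $a$ tends to zero at the right end of its interval of definition, and let $M_0=\{r=0\}$. With $a^*(r)=\sup_{s\ge r}a(s)$, the function
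\beq
u=n\log\frac{a^*(0)}{a^*(r)}
\eeq
satisfies Definition \ref{weakdef} with $\cA=a^*(0)^n\vol(S_0,\sigma)$. It jumps over every period of expansion, whereas the classical flow of the slices ends at the first zero of $a'$.

(ii) Remove from the flat spacetime $\R\times T^n$ the causal future of one point. The rest is globally hyperbolic. Its future boundary is a compact graph of area zero, so it collapses, by upper semicontinuity of the area. No smooth closed spacelike hypersurface in it has $H>0$, as one sees at a minimum of the time coordinate. Thus there is no classical flow at all. The weak flow exists, and $T^*=0$ by Theorem \ref{main} (iv).
\end{rem}

\section{Transition from big crunch to big bang for arbitrary initial data}\label{S10}

Following \cite{ARW,K1}, we call $N$ \emph{ARW with respect to the future} if it has a future end $[a,0)\times S_0$ in which the metric is
\beq
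e^{2(f(x^0)+\psi(x^0,x))}\big\{-(dx^0)^2+\sigma_{ij}(x^0,x)dx^idx^j\big\},
\eeq
and the following holds as $x^0\to0$. We have $\psi\to0$ and $\sigma_{ij}\to\bar\sigma_{ij}(x)$, uniformly and with all derivatives in space and time, where $\bar\sigma_{ij}$ is a Riemannian metric. Furthermore $f'<0$, $f\to-\infty$, and there is $\tilde\gamma>0$ such that $|f'|^2e^{2\tilde\gamma f}$ has a finite positive limit, $f''+\tilde\gamma|f'|^2$ has a finite limit, and
\beq
|D^k(f''+\tilde\gamma|f'|^2)|+|D^kf|\le c_k|f'|^k,\qquad k\ge1 .
\eeq
We put $\gamma=\tilde\gamma/n$. For the transition we assume, as in \cite{K1}, that
\beq\label{extra}
\lim_{x^0\to0}x^0\,(f''+\tilde\gamma|f'|^2)'
\eeq
exists. Being ARW with respect to the past is defined by time reversal.

We quote the following result from \cite[Theorem 0.3 and Section 8]{ARW}.

\begin{theorem}[Gerhardt]\label{gerhardt}
Suppose that the timelike convergence condition holds in the ARW end, and let $(M_t)$ be the classical flow starting from a spacelike Cauchy hypersurface with $H>0$ in this end. Then $e^{\gamma t}x^0|_{M_t}$ converges in $C^\infty(S_0)$ to a negative function $\tilde u$, and $e^{\frac2nt}g_{ij}$ converges in $C^\infty(S_0)$ to a constant multiple of $(-\tilde u)^{2/\tilde\gamma}\bar\sigma_{ij}$.

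Assume also \eqref{extra}, and join $N$ along $\{x^0=0\}$ to its mirror image under $x^0\mapsto-x^0$. Parametrize the flow by $s=-\gamma^{-1}e^{-\gamma t}$ and its mirror image by $s=\gamma^{-1}e^{-\gamma t}$. Then the two together define a $C^3$-diffeomorphism across $\{s=0\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{arw}]
(i) Near the singularity both hypotheses of Theorem \ref{main} (v) hold, cf.\ \cite{ARW} and \cite[Section 4]{K1}. We recall why. The slices satisfy $e^{f+\psi}H=-nf'+O(1)$, so $w=-f-c$ fulfils \eqref{svd} for large $c$. For a timelike vector $\xi$ of unit length in the metric in braces, the formula for the Ricci tensor under a conformal change gives
\beq
\begin{aligned}
\bar R_{\al\beta}\xi^\al\xi^\beta={}&-f''\big((n-1)(\xi^0)^2+1\big)+(n-1)|f'|^2\big((\xi^0)^2-1\big)\\
&+O\big((1+|f'|)(\xi^0)^2\big).
\end{aligned}
\eeq
This is positive for $x^0$ close to $0$, because $-f''=\tilde\gamma|f'|^2+O(1)$ and $|f'|\to\infty$.

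By Theorem \ref{main} the weak solution exists and is classical for large $t$. Since $u$ is bounded on compact sets, its leaves eventually lie in the part of the end where the timelike convergence condition holds. We apply Theorem \ref{gerhardt} from such a leaf on.

(ii) A past end of $N$ is foliated by slices with $H<0$. Let $M_0$ be one of them, let $u$ be its weak solution, extended by zero, and let $M_0'\subset J^-(M_0)$ be any smooth spacelike Cauchy hypersurface. In $J^-(M_0)$ the future directed unit normal of the slices has positive divergence. By \eqref{flux} and the divergence theorem, the part of a Cauchy hypersurface $\Sigma=\graph\vp$ over $\{\vp<0\}$ has no larger area than the part of $M_0$ over the same set. Here graphs refer to the coordinates \eqref{metric}. Hence
\beq
\int_\Sigma e^u\,d\mu\le\int_{\graph\max(\vp,0)}e^u\,d\mu\le\cA .
\eeq
So $u$ is also a weak solution with initial hypersurface $M_0'$, and by Corollary \ref{unique} it is the only one.
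\end{proof}

\end{document}
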